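\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{\mathcal D^{s,2}(\R^N)}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\Vin}{V_{\mathrm{in}}}
\newcommand{\Vout}{V_{\mathrm{out}}}

\title[Positivity of fractional multi-singular operators]{On the positivity of fractional multi-singular Schr\"odinger operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felli, Mukherjee and Ognibene determined the masses for which the poles of a multipolar Hardy potential can be placed so that the associated fractional Schr\"odinger operator is positive definite. We give an elementary proof of their theorem, based on a logarithmic cut-off and with the sharp Hardy inequality as its only external input. The argument also gives the best form bound over all configurations of poles, explicit admissible configurations, and a short proof of localization of binding.
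\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $s\in(0,1)$ and a dimension $N>2s$. Given masses $\lambda_1,\dots,\lambda_k\in\R$ and a \emph{configuration} $a=(a_1,\dots,a_k)$ of pairwise distinct poles in $\R^N$, we study the operator
\begin{equation}\label{eq:operator}
(-\Delta)^s-V_{\lambda,a},\qquad\text{where}\quad V_{\lambda,a}(x):=\sum_{i=1}^k\frac{\lambda_i}{|x-a_i|^{2s}}.
\end{equation}
Its energy space $\Ds$ is obtained by completing $C_c^\infty(\R^N)$ in the norm
\[
\norm{u}^2:=\frac{C(N,s)}2\int_{\R^{2N}}\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\dx\dy,
\]
where $C(N,s)>0$ is chosen so that $\norm u=\norm{(-\Delta)^{s/2}u}_{L^2(\R^N)}$. The fractional Hardy inequality of Herbst \cite{Herbst} states that
\begin{equation}\label{eq:hardy}
\gamma_H\int_{\R^N}\frac{u^2}{|x|^{2s}}\dx\le\norm u^2\quad\text{for all }u\in\Ds,\qquad
\gamma_H:=2^{2s}\frac{\Gamma^2\left(\frac{N+2s}4\right)}{\Gamma^2\left(\frac{N-2s}4\right)},
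\end{equation}
and that $\gamma_H$ cannot be replaced by a larger constant. In particular the quadratic form
\[
Q_{\lambda,a}(u):=\norm u^2-\int_{\R^N}V_{\lambda,a}u^2\dx
\]
is continuous on $\Ds$. It is called \emph{positive definite} if $Q_{\lambda,a}(u)\ge c\norm u^2$ for some $c>0$ and all $u\in\Ds$.

The question is for which masses some configuration makes $Q_{\lambda,a}$ positive definite. It was answered by Felli, Marchini and Terracini \cite{FMT} for the Laplacian, and by Felli, Mukherjee and Ognibene \cite[Theorem 1.4]{FMO} in the present setting: each mass, as well as the total mass, has to be smaller than $\gamma_H$. We refer to \cite{MMO} for the role of this result in critical nonlinear problems. The difficult part is sufficiency, because the positive masses may add up to much more than $\gamma_H$. The only proof we know, that of \cite{FMO}, constructs positive supersolutions for the Caffarelli--Silvestre extension. It relies on an Allegretto--Piepenbrink criterion, on the asymptotics of solutions at the poles and at infinity, on regularity and Hopf-type results, on the Kelvin transform, and on an approximation of the potentials. The aim of this paper is to give a proof which needs none of these and works directly with test functions.

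Let $\mathcal H$ be the space of those $V\in L^1_{\rm loc}(\R^N)$ for which $\int_{\R^N}|V|u^2\dx\le C\norm u^2$ on $\Ds$ for some $C$. For $V\in\mathcal H$ we define the \emph{form bound}
\begin{equation}\label{eq:beta}
\beta(V):=\min\left\{b\ge0\colon\int_{\R^N}Vu^2\dx\le b\norm u^2\ \text{ for all }u\in C_c^\infty(\R^N)\right\}.
\end{equation}
By density, the form of $(-\Delta)^s-V$ is positive definite if and only if $\beta(V)<1$. Our only tool is the following lemma, which says that form bounds valid in a ball and outside a much smaller ball can be glued at almost no cost.

\begin{lemma}[Gluing Criterion]\label{lemma:gluing}
There is a constant $K=K(N,s)$ with the following property. If $0<r<R$ and $V,\Vin,\Vout\in\mathcal H$ satisfy
\[
V\le\Vin\quad\text{a.e. in }B_R,\qquad V\le\Vout\quad\text{a.e. in }\R^N\setminus B_r,
\]
then
\[
\beta(V)\le\left(1+\frac K{\log^2(R/r)}\right)\max\{\beta(\Vin),\beta(\Vout)\}.
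\]
\end{lemma}

The ingredients of the lemma are classical. The nonlocal IMS localization formula was suggested by Loss and appears in Lieb and Yau \cite{LY}; see also \cite[Lemma 3.5]{FLS}. Cut-offs varying on a logarithmic scale, whose localization error is a small multiple of the Hardy weight, are a standard device for $s=1$ in the study of few-body operators, see e.g. \cite{VZ}. Partitions of unity were applied to multipolar potentials by Bosi, Dolbeault and Esteban \cite{BDE} for $s=1$, and by Mukherjee \cite{Muk} for the fractional Laplacian on bounded domains. In those two works the error is measured in $L^2$, a norm which $\norm\cdot$ does not control on $\R^N$.

From Lemma \ref{lemma:gluing} we obtain the theorem of \cite{FMO} in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $(\lambda_1,\dots,\lambda_k)\in\R^k$ and $m:=\max\{0,\lambda_1,\dots,\lambda_k,\sum_{i=1}^k\lambda_i\}$. Then
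\begin{equation}\label{eq:main}
\inf_a\beta(V_{\lambda,a})=\frac m{\gamma_H},
\end{equation}
where $a$ ranges over all configurations. In particular, $Q_{\lambda,a}$ is positive definite for at least one configuration $a$ if and only if
\begin{equation}\label{eq:condition}
\lambda_i<\gamma_H\quad\text{for all }i=1,\dots,k,\qquad\text{and}\qquad\sum_{i=1}^k\lambda_i<\gamma_H.
\end{equation}
\end{theorem}

As in \cite{FMO}, we add the poles one at a time in order of increasing mass, and we prove necessity by scaling. What changes is the inductive step, which reduces to two pointwise inequalities.

In \cite{FMT,FMO} that step is supplied by a theorem on \emph{localization of binding}, which extends results of Simon \cite{Simon} and Pinchover \cite{Pinchover} to critical potentials. We do not need it for Theorem \ref{thm:main}, but it also follows from Lemma \ref{lemma:gluing}. We say that $V\in\mathcal H$ has \emph{mass $\nu$ at infinity} if $V-\nu|x|^{-2s}$ belongs to $L^{N/2s}$ outside some ball.

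\begin{theorem}[Localization of Binding]\label{thm:binding}
Let $V_1,V_2\in\mathcal H$ have masses $\nu_1,\nu_2$ at infinity. Then
\[
\limsup_{|y|\to\infty}\beta\big(V_1+V_2(\cdot-y)\big)\le\max\left\{\beta(V_1),\beta(V_2),\frac{\nu_1^++\nu_2^+}{\gamma_H}\right\}.
\]
\end{theorem}

The right-hand side is less than $1$ when $\beta(V_1),\beta(V_2)<1$ and $\nu_1,\nu_2,\nu_1+\nu_2<\gamma_H$. The potentials considered in \cite{FMO} belong to $\mathcal H$ and have a mass at infinity smaller than $\gamma_H$, so this contains \cite[Theorem 1.3]{FMO}.

Section \ref{sec:prelim} records some immediate properties of $\beta$. Lemma \ref{lemma:gluing} is proved in Section \ref{sec:gluing} and Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:binding} contains the proof of Theorem \ref{thm:binding}.

\medskip\noindent{\bf Notation.} All functions are real-valued, and we write:
\begin{itemize}
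\item[-] $B_r$ for the open ball in $\R^N$ with center $0$ and radius $r$, and $e$ for a fixed unit vector;
\item[-] $h_p(x):=|x-p|^{-2s}$ for $p\in\R^N$;
\item[-] $\chi_A$ for the indicator function of a set $A$, and $t^+:=\max\{t,0\}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

The norm $\norm\cdot$ is invariant under translations. Hence \eqref{eq:beta} and \eqref{eq:hardy} give, for $V,W\in\mathcal H$, $p\in\R^N$ and $t\in\R$,
\begin{equation}\label{eq:rules}
\beta(V+W)\le\beta(V)+\beta(W),\qquad\beta(V(\cdot-p))=\beta(V),\qquad\beta(t\,h_p)\le\frac{t^+}{\gamma_H}.
\end{equation}

In Section \ref{sec:binding}, and only there, we also use the Sobolev inequality $S\norm u_{L^{2N/(N-2s)}}^2\le\norm u^2$, valid on $\Ds$ with $S=S(N,s)>0$, see \cite[Theorem 6.5]{DPV}. Together with H\"older's inequality it shows that every $W\in L^{N/2s}(\R^N)$ belongs to $\mathcal H$, with
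\begin{equation}\label{eq:sobolev}
\beta(W)\le S^{-1}\norm W_{L^{N/2s}}.
\end{equation}

\section{A gluing criterion in the class \texorpdfstring{$\mathcal H$}{H}}\label{sec:gluing}

\begin{proof}[Proof of Lemma \ref{lemma:gluing}]
Fix a smooth function $\eta\colon\R\to\R$ with $\eta=0$ on $(-\infty,0]$, $\eta=\pi/2$ on $[1,\infty)$ and $|\eta'|\le2$. Set
\[
\ell:=\log\frac Rr,\qquad\theta(x):=\eta\left(\frac1\ell\log\frac{|x|}r\right),\qquad\theta(0):=0.
\]
For $u\in C_c^\infty(\R^N)$, the functions $u_1:=u\cos\theta$ and $u_2:=u\sin\theta$ belong to $C_c^\infty(\R^N)$ and satisfy $u_1^2+u_2^2=u^2$. Moreover $u_1$ vanishes outside $B_R$ and $u_2$ vanishes in $B_r$. Therefore
\begin{equation}\label{eq:split}
\int_{\R^N}Vu^2\dx\le\int_{\R^N}\big(\Vin u_1^2+\Vout u_2^2\big)\dx
\le\max\{\beta(\Vin),\beta(\Vout)\}\big(\norm{u_1}^2+\norm{u_2}^2\big).
\end{equation}
To estimate the last factor we expand the squares:
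\begin{align*}
\sum_{j=1}^2|u_j(x)-u_j(y)|^2&=|u(x)-u(y)|^2+2u(x)u(y)\big[1-\cos(\theta(x)-\theta(y))\big]\\
&\le|u(x)-u(y)|^2+\frac2{\ell^2}\big(u(x)^2+u(y)^2\big)\log^2\frac{|y|}{|x|}.
\end{align*}
Here we used $0\le1-\cos t\le t^2/2$ and $|\theta(x)-\theta(y)|\le\frac2\ell\big|\log\frac{|y|}{|x|}\big|$. By a rotation and a dilation,
\[
\int_{\R^N}\frac{\log^2(|y|/|x|)}{|x-y|^{N+2s}}\dy=\frac J{|x|^{2s}},\qquad J:=\int_{\R^N}\frac{\log^2|z|}{|z-e|^{N+2s}}\dz.
\]
The integral $J$ converges at $0$, at infinity because $s>0$, and at $e$ because there the integrand is $O(|z-e|^{2-N-2s})$ and $s<1$. Integrating the pointwise estimate against $\frac12C(N,s)|x-y|^{-N-2s}$, and using the symmetry in $x,y$ and \eqref{eq:hardy}, we find
\[
\norm{u_1}^2+\norm{u_2}^2\le\norm u^2+\frac{2C(N,s)J}{\ell^2}\int_{\R^N}\frac{u^2}{|x|^{2s}}\dx\le\left(1+\frac K{\ell^2}\right)\norm u^2
\]
with $K:=2C(N,s)J/\gamma_H$. Inserting this in \eqref{eq:split} proves the lemma.
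\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:condition} means that $m<\gamma_H$, so it is enough to prove \eqref{eq:main}.

\smallskip
\emph{Upper bound (sufficiency).} We label the masses so that $\lambda_1\le\dots\le\lambda_k$ and use induction on $k$. If $k=1$ or $\lambda_k\le0$, the bound follows from \eqref{eq:rules}. Let then $k\ge2$ and $\lambda_k>0$, and put $\sigma:=\sum_{i<k}\lambda_i$. Note that
\[
m=\sigma^++\lambda_k\ge\max\{0,\lambda_1,\dots,\lambda_{k-1},\sigma\}.
\]
Given $\eps>0$, the inductive hypothesis provides distinct points $a_1,\dots,a_{k-1}$ such that
\[
U:=\sum_{i<k}\lambda_ih_{a_i}\quad\text{satisfies}\quad\beta(U)\le\frac{m+\eps}{\gamma_H}.
\]
Since $|x|^{2s}U(x)\to\sigma$ as $|x|\to\infty$, there is $r>0$ such that $U\le(\sigma^++\eps)h_0$ outside $B_r$. Let $R:=r\exp(1/\eps)$. Finally choose $a_k$, different from the other poles, so far from the origin that $\lambda_kh_{a_k}\le\eps R^{-2s}\le\eps h_0$ in $B_R$. Then $V_{\lambda,a}=U+\lambda_kh_{a_k}$ satisfies
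\begin{equation}\label{eq:pointwise}
\begin{aligned}
V_{\lambda,a}&\le U+\eps h_0&&\text{in }B_R,\\
V_{\lambda,a}&\le(\sigma^++\eps)h_0+\lambda_kh_{a_k}&&\text{in }\R^N\setminus B_r.
\end{aligned}
\end{equation}
By \eqref{eq:rules}, both potentials on the right have form bound at most $(m+2\eps)/\gamma_H$. Lemma \ref{lemma:gluing} yields
\[
\beta(V_{\lambda,a})\le(1+K\eps^2)\,\frac{m+2\eps}{\gamma_H}.
\]
As $\eps$ is arbitrary, the induction is complete.

\smallskip
\emph{Lower bound (necessity).} Let $a$ be any configuration and let $\varphi\in C_c^\infty(\R^N)$. The function
\[
g(\xi):=\int_{\R^N}\frac{\varphi(z)^2}{|z-\xi|^{2s}}\dz=\int_{\R^N}\frac{\varphi(z+\xi)^2}{|z|^{2s}}\dz
\]
is continuous, because $2s<N$, and tends to $0$ at infinity. Testing \eqref{eq:beta} with $\varphi((x-a_j)/\rho)$ and dividing by $\rho^{N-2s}$, we get
\[
\sum_{i=1}^k\lambda_i\,g\left(\frac{a_i-a_j}\rho\right)\le\beta(V_{\lambda,a})\norm\varphi^2\qquad\text{for all }\rho>0,\ j=1,\dots,k.
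\]
The left-hand side tends to $\lambda_jg(0)$ as $\rho\to0$, and to $g(0)\sum_i\lambda_i$ as $\rho\to\infty$. Since also $\beta(V_{\lambda,a})\ge0$, it follows that $m\,g(0)\le\beta(V_{\lambda,a})\norm\varphi^2$ for every $\varphi$. The optimality of $\gamma_H$ in \eqref{eq:hardy} now gives $m\le\gamma_H\beta(V_{\lambda,a})$.
\end{proof}

\begin{remark}
The poles can be given explicitly. If $\lambda_1\le\dots\le\lambda_k$ and $a_i=T^ie$ with $T\ge8$, then
\[
\beta(V_{\lambda,a})\le\frac m{\gamma_H}+\frac C{\log^2T},
\]
where $C$ denotes constants depending only on $N$, $s$ and the masses. To see this, take $r=T^{k-2/3}$ and $R=T^{k-1/3}$ in the inductive step. Outside $B_r$ we have $|a_i|\le T^{-1/3}|x|\le|x|/2$ for $i<k$, so that $|U-\sigma h_0|\le CT^{-1/3}h_0$. In $B_R$ we have $|x-a_k|\ge T^{1/3}|x|/2$, so that $h_{a_k}\le4T^{-2s/3}h_0$. Thus \eqref{eq:pointwise} holds with $\eps=C(T^{-1/3}+T^{-2s/3})$, and Lemma \ref{lemma:gluing} applies with $\log(R/r)=\frac13\log T$.
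\end{remark}

\begin{remark}
For $s=1$ and $N\ge3$, Lemma \ref{lemma:gluing} follows from $|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+u^2|\nabla\theta|^2$, the bound $|\nabla\theta|\le2/(\ell|x|)$ and the classical Hardy inequality. The proof of Theorem \ref{thm:main} is unchanged and gives \cite[Theorem 1.1]{FMT}.
\end{remark}

\section{Localization of Binding}\label{sec:binding}

\begin{proof}[Proof of Theorem \ref{thm:binding}]
Write $L(V_1,V_2):=\limsup_{|y|\to\infty}\beta(V_1+V_2(\cdot-y))$. We claim that
\begin{equation}\label{eq:swap}
L(V_1,V_2)\le\max\{\beta(V_1),L(V_2,\nu_1h_0)\}.
\end{equation}
For $0<r<R$ put
\[
E_r:=(V_1-\nu_1h_0)\chi_{\R^N\setminus B_r},\qquad F_y:=V_2(\cdot-y)\chi_{B_R}.
\]
By the definition of the mass at infinity, $\norm{E_r}_{L^{N/2s}}\to0$ as $r\to\infty$. For fixed $R$ we also have $\norm{F_y}_{L^{N/2s}}\to0$ as $|y|\to\infty$, because the $L^{N/2s}$ norms of both $h_0$ and $V_2-\nu_2h_0$ on $B_R-y$ tend to zero. Now
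\[
V_1+V_2(\cdot-y)=
\begin{cases}
V_1+F_y&\text{in }B_R,\\
V_2(\cdot-y)+\nu_1h_0+E_r&\text{in }\R^N\setminus B_r,
\end{cases}
\]
and $\beta(V_2(\cdot-y)+\nu_1h_0)=\beta(V_2+\nu_1h_{-y})$ by translation invariance. For $r$ large, Lemma \ref{lemma:gluing}, \eqref{eq:rules} and \eqref{eq:sobolev} therefore give
\[
L(V_1,V_2)\le\left(1+\frac K{\log^2(R/r)}\right)\max\Big\{\beta(V_1),\,L(V_2,\nu_1h_0)+S^{-1}\norm{E_r}_{L^{N/2s}}\Big\}.
\]
Letting first $R\to\infty$ and then $r\to\infty$ proves \eqref{eq:swap}.

Applied to the pair $(V_2,\nu_1h_0)$, inequality \eqref{eq:swap} reads
\[
L(V_2,\nu_1h_0)\le\max\{\beta(V_2),L(\nu_1h_0,\nu_2h_0)\}.
\]
Since $L(\nu_1h_0,\nu_2h_0)\le(\nu_1^++\nu_2^+)/\gamma_H$ by \eqref{eq:rules}, the theorem follows.
\end{proof}

\end{document}
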